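# Exact Line Shapes and Upper Limits for Coherent Umklapp Scattering from Disordered Photonic Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the coherent backscattering (CBS) and coherent umklapp scattering (CUS) peaks of a weakly modulated, disordered photonic crystal without the diffusion approximation. The closed-form result covers any number of Bragg-coupled beams, any crystal orientation, and any periodic distribution of point scatterers. For uniform disorder in the symmetric two-beam geometry it overturns the existing prediction: the scalar CUS intensity vanishes along a line through the umklapp direction, and the CBS peak keeps its full height. A true umklapp peak requires that different superpositions of the beams be attenuated differently. When all beams propagate into the crystal, we bound the heights and cusps of the CUS peaks in terms of the two extreme extinction coefficients. The cusp bounds are attained, and the height bound is attained asymptotically, under anomalous (Borrmann) transmission, where the enhancement factor in the umklapp direction tends to two. We also give the exact CUS intensity at the umklapp direction for polarized light in the two-beam geometry.

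## I. Introduction

Coherent backscattering of light has been known since the mid-1980s [1] and results from the interference of reversed scattering paths [2]. In a periodic medium the wave vector is defined only modulo a reciprocal lattice vector $\boldsymbol\sigma$. The same interference can then produce peaks near $\mathbf k'=-\mathbf k+\boldsymbol\sigma$.

Weak localization in crystals was treated by Gorodnichev, Dudarev, Rogozkin, and Ryazanov [3]. Sivachenko, Raikh, and Vardeny (SRV) [4] named the additional peaks coherent umklapp scattering and calculated them for any ratio of the Bragg length $L_B$ to the mean free path $l$. They assumed two beams, uniform disorder, and a diffusion propagator. They concluded that for $L_B\ll l$ the CBS and CUS peaks are mirror images, each half as high as the ordinary cone. SRV attribute this limit to Ref. 3. We know that work only through their account, and we claim no priority for the idea of twin peaks.

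Later studies of photonic crystals addressed the width of the CBS cone near a stop band [5], its extinction near a Dirac point [6], and bulk transport [7]. Exact line shapes are known for media without a lattice [8–11]. To our knowledge, the result of SRV has remained the most general one for the umklapp peak.

There is, however, a constraint that this result does not respect. The CUS peak measures the overlap of two waves that enter the crystal through different diffraction orders. These waves are orthogonal at the surface, and lossless diffraction in transmission keeps them orthogonal at every depth. They acquire an overlap only if some combination of them is removed faster than another. The height of the CUS peak is therefore controlled by the *spread of extinction coefficients*, which is zero in the symmetric model of SRV.

This raises the question of what the line shape actually is, and how strong an umklapp peak can be. We answer it by combining dynamical diffraction theory [12] with the Wiener–Hopf solution of the transport equation. Both tools are standard, as is the observation [4] that only the entrance and exit legs of a path feel a weak lattice. The new results are the line shapes (14), (21), and (22), the selection rule, the upper limits (30)–(32) with their attainment, and the polarized result (37).

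Section II reduces the albedo to a quadratic form. Section III evaluates it, compares it with Ref. 4, and derives the upper limits. Polarization is treated in Sec. IV, and auxiliary derivations are collected in the Appendix. Labels such as (S15) refer to equations in the arXiv version of Ref. 4.

## II. Coherent albedo

### A. Backscattering from a medium without a lattice

Consider scalar waves in a half-space $z>0$ filled with nonabsorbing point scatterers, with no index mismatch at the boundary. We measure lengths in units of $l$, so weak disorder means $k\gg1$. Intensity is carried from one collision to the next by the kernel $e^{-r}/4\pi r^2$, whose Fourier transform is

$$
\lambda(p)=\frac{\arctan p}{p}=\int_0^1\frac{dt}{1+p^2t^2}. \tag{1}
$$

Let $P_q$ be this kernel, Fourier transformed along the boundary and restricted to $z,z'>0$. The sum over paths with two or more collisions is $\Gamma_q=P_q+P_q^2+\cdots$. We write

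$$
\langle f_1,f_2\rangle_q=\int_0^\infty\!\!\int_0^\infty dz\,dz'\,f_1(z)\,\Gamma_q(z,z')\,f_2^*(z'). \tag{2}
$$

The double Laplace transform of $\Gamma_q$ is known [8–10]. For $\mathrm{Re}\,\nu>0$ and $\mathrm{Re}\,\nu'>0$ it equals

$$
\Phi_q(\nu,\nu')=\frac{h_q(\nu)h_q(\nu')-1}{\nu+\nu'}, \tag{3}
$$

$$
h_q(\nu)=\exp\left\{-\frac{\nu}{\pi}\int_0^\infty\frac{\ln\left[1-\lambda\left(\sqrt{p^2+q^2}\right)\right]}{p^2+\nu^2}\,dp\right\}. \tag{4}
$$

Here $h_0(\nu)=H(1/\nu)$, where $H$ is Chandrasekhar's function. For small $\nu$, $h_0(\nu)=\sqrt3/\nu+O(1)$.

We need three further properties, which are derived in the Appendix together with Eq. (3). First, $0<\Gamma_q(z,z')\le\Gamma_0(z,z')$, and $\langle f,f\rangle_q>0$ unless $f\equiv0$. Second,

$$
\Phi_q(\nu,\nu')=\Phi_0(\nu,\nu')-3|q|\,\hat m(\nu)\hat m(\nu')+O(q^2),\qquad \hat m(\nu)=\frac{h_0(\nu)}{\sqrt3\,\nu}. \tag{5}
$$

The function $\hat m$ is the Laplace transform of the Milne solution $m(z)$, which is positive and increasing. Third, if $f=-dQ/dz$, where $Q$ decays exponentially and $Q(0)=0$, then

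$$
\langle f,f\rangle_0\le3\int_0^\infty|Q|^2dz+\frac45\int_0^\infty|f|^2dz. \tag{6}
$$

### B. Coherent scattering from a photonic crystal

#### 1. Wave amplitudes

Let the dielectric function be $1+\varepsilon(\mathbf r)$, and let the density of scatterers be proportional to $w(\mathbf r)\ge0$. Both functions are periodic, and $w$ has unit mean. Uniform disorder corresponds to $w=1$. The random potential has the correlator $4\pi w(\mathbf r)\delta(\mathbf r-\mathbf r')$, and the mean field obeys

$$
\left[\nabla^2+k^2+k^2\varepsilon(\mathbf r)+ik\,w(\mathbf r)\right]\psi=0. \tag{7}
$$

The real part of the self-energy is included in $\varepsilon$. We work to leading order in $1/k$ at fixed $k\varepsilon$, that is, at arbitrary fixed $L_B/l$.

Let $\mathbf k_1,\dots,\mathbf k_N$ be the resonant beams. They differ by reciprocal lattice vectors and satisfy $|\mathbf k_n|-k=O(1)$. Their direction cosines $\mu_n=k_{nz}/k$ may have either sign, but grazing beams are excluded. We call beam $n$ incoming if $\mu_n>0$. Substitute

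$$
\psi=\sum_n|\mu_n|^{-1/2}u_n(z)\,e^{i\mathbf k_n\mathbf r} \tag{8}
$$

into Eq. (7), and drop the nonresonant terms and $d^2u_n/dz^2$. This gives

$$
iJ\frac{du}{dz}=\left(K-\frac i2W\right)u,\qquad J=\mathrm{diag}(\mathrm{sgn}\,\mu_n), \tag{9}
$$

$$
K_{nm}=\frac{(k_n^2-k^2)\delta_{nm}-k^2\varepsilon_{nm}}{2k\sqrt{|\mu_n\mu_m|}},\qquad W_{nm}=\frac{w_{nm}}{\sqrt{|\mu_n\mu_m|}}. \tag{10}
$$

Here $\varepsilon_{nm}$ and $w_{nm}$ are the Fourier coefficients at $\mathbf k_n-\mathbf k_m$. The matrix $K$ is Hermitian. The *extinction matrix* $W$ is positive definite, since $u^\dagger Wu$ is the average of $w|\psi|^2$ over a unit cell.

Light incident along beam $a$ corresponds to the decaying solution with $u_n(0)=\delta_{na}$ for all incoming $n$. This solution exists and is unique (see the Appendix).

#### 2. CUS and CBS albedo

By reciprocity, the mean Green function to a distant point in the direction $\mathbf k'$ is proportional to the mean field $\psi'$ of a wave incident along $-\mathbf k'$. Put $\mathbf k'_\parallel=-\mathbf k_{b\parallel}+\mathbf q$, where $b$ is an incoming beam. The choice $b=a$ gives the CBS peak, and each $b\ne a$ gives a CUS peak.

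The field $\psi'$ has the form (8) with $\mathbf k_n\to\mathbf k_n-\mathbf q$. Its amplitudes $v$ obey Eq. (9) with

$$
K'=K-\mathrm{diag}\left(\frac{\mathbf q\cdot\mathbf k_n}{k|\mu_n|}\right),\qquad v_n(0)=\delta_{nb}\quad(\mu_n>0). \tag{11}
$$

A ladder diagram has $w|\psi|^2$ at one end and $w|\psi'|^2$ at the other. A maximally crossed diagram has $w\psi\psi'^*$ at one end and its complex conjugate at the other. Two simplifications hold at leading order in $1/k$.

1. Only a fraction $O(1/k)$ of all directions is Bragg resonant, so the kernel between collisions is still given by Eq. (1).
2. This kernel multiplies any harmonic $e^{i\boldsymbol\sigma\mathbf r}$ by $\lambda(\sigma)=O(1/k)$. The end factors, and $w$ at the intermediate collisions, may therefore be averaged over a unit cell.

The diffuse power per unit solid angle, area, and incident intensity is then $(\mu_a\mu_b/4\pi)(\alpha_S+\alpha_L+\alpha_C)$. The single-scattering term $\alpha_S$ is the depth integral of the cell average of $w|\psi|^2|\psi'|^2$. The ladder and crossed terms are

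$$
\alpha_L=\langle f_a,f_b\rangle_0,\qquad \alpha_C=\langle f,f\rangle_q, \tag{12}
$$

$$
f_a=u^\dagger Wu,\qquad f_b=v^\dagger Wv,\qquad f=v^\dagger Wu. \tag{13}
$$

The selection of diagrams and the reduction to Eqs. (9) and (12) are the usual leading-order steps in $1/kl$. No further approximation is made below.

## III. Results and discussion

### A. Analytical results

#### 1. Expressions for the albedo

Expand the amplitudes in the decaying modes of Eq. (9):

$$
u=\sum_iu^{(i)}e^{-\chi_iz},\qquad v=\sum_jv^{(j)}e^{-\chi'_jz}.
$$

Then $f=\sum_{ij}c_{ij}e^{-\nu_{ij}z}$, with $c_{ij}=v^{(j)\dagger}Wu^{(i)}$ and $\nu_{ij}=\chi_i+\chi_j'^*$. Equation (3) gives

$$
\boxed{\;\alpha_C(\mathbf q)=\sum_{ij,\,i'j'}c_{ij}\,c^*_{i'j'}\,\frac{h_q(\nu_{ij})\,h_q(\nu^*_{i'j'})-1}{\nu_{ij}+\nu^*_{i'j'}}\;} \tag{14}
$$

Degenerate modes are covered by taking limits. Equation (14) describes the CBS peak and every CUS peak. The background $\alpha_L$ follows in the same way from $f_a$, $f_b$, and $\Phi_0$.

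We now apply this to the model of SRV, in which $w=1$ and $\varepsilon=2\delta\varepsilon\cos\sigma y$. The two beams lie in the $yz$ plane at the angles $\pm\theta_B$, so $\mu_1=\mu_2=\mu=\cos\theta_B$. In terms of the Pauli matrices $\tau_{x,z}$,

$$
W=\frac1\mu,\qquad K=\Delta\tau_z-g\tau_x,\qquad \Delta=k\beta\sin\theta_B,\qquad g=\frac{k\,\delta\varepsilon}{2\mu}=\frac{\tan\theta_B}{2L_B}.
$$

Here $\beta$ is the deviation of the incident beam from the Bragg angle. Write $\Delta=\Omega\cos\phi$ and $g=\Omega\sin\phi$, and define

$$
C=\cos\Omega z-i\cos\phi\,\sin\Omega z,\qquad S=\sin\phi\,\sin\Omega z. \tag{15}
$$

Primed quantities are obtained by the replacement $\Delta\to\Delta'=\Delta-q_y\tan\theta_B$.

Apart from the factor $e^{-z/2\mu}$, the incident wave is $u=(C,iS)$, as in Ref. 4. The reversed outgoing wave is $v=(C',iS')$ for CBS and $v=(iS',C'^*)$ for CUS. Hence

$$
f_{\rm CBS}=\mu^{-1}e^{-z/\mu}\,(CC'^*+SS'), \tag{16}
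$$

$$
f_{\rm CUS}=i\mu^{-1}e^{-z/\mu}\,(C'S-CS'). \tag{17}
$$

Let $\Omega_\pm=\Omega\pm\Omega'$ and $\delta=\phi-\phi'$. Then

$$
\begin{aligned}
2(CC'^*+SS')={}&(1+\cos\delta)\cos\Omega_-z+(1-\cos\delta)\cos\Omega_+z\\
&-i\left[(\cos\phi-\cos\phi')\sin\Omega_+z+(\cos\phi+\cos\phi')\sin\Omega_-z\right],
\end{aligned} \tag{18}
$$

$$
\begin{aligned}
2(C'S-CS')={}&(\sin\phi-\sin\phi')\sin\Omega_+z+(\sin\phi+\sin\phi')\sin\Omega_-z\\
&-i\sin\delta\,(\cos\Omega_-z-\cos\Omega_+z).
\end{aligned} \tag{19}
$$

The kernel $\Gamma_q$ is real and symmetric, so the real and imaginary parts contribute separately. The required integrals of two damped cosines and of two damped sines are

$$
\left.\begin{matrix}\mathcal C(x,y)\\ \mathcal S(x,y)\end{matrix}\right\}=\frac1{2\mu^2}\,\mathrm{Re}\left[\Phi_q\!\left(\tfrac1\mu+ix,\tfrac1\mu-iy\right)\pm\Phi_q\!\left(\tfrac1\mu+ix,\tfrac1\mu+iy\right)\right]. \tag{20}
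$$

With the abbreviation $\mathcal C_{+-}=\mathcal C(\Omega_+,\Omega_-)$, and likewise for the other combinations, we obtain

$$
\begin{aligned}
4\alpha_{\rm CBS}={}&(1+\cos\delta)^2\mathcal C_{--}+2\sin^2\!\delta\;\mathcal C_{+-}+(1-\cos\delta)^2\mathcal C_{++}\\
&+(\cos\phi+\cos\phi')^2\mathcal S_{--}+2(\cos^2\phi-\cos^2\phi')\mathcal S_{+-}+(\cos\phi-\cos\phi')^2\mathcal S_{++},
\end{aligned} \tag{21}
$$

$$
\begin{aligned}
4\alpha_{\rm CUS}={}&(\sin\phi+\sin\phi')^2\mathcal S_{--}+2(\sin^2\phi-\sin^2\phi')\mathcal S_{+-}+(\sin\phi-\sin\phi')^2\mathcal S_{++}\\
&+\sin^2\!\delta\,\left(\mathcal C_{--}-2\mathcal C_{+-}+\mathcal C_{++}\right).
\end{aligned} \tag{22}
$$

These expressions replace Eqs. (S21)–(S23).

#### 2. Limiting cases

On the line $q_y=0$ we have $C'=C$ and $S'=S$. Then $f_{\rm CUS}\equiv0$, while $|C|^2+S^2=1$ removes the lattice from $f_{\rm CBS}$, $f_a$, and $f_b$. Thus, for every $L_B/l$ and every detuning,

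$$
\alpha_{\rm CUS}(q_x,0)=0,\qquad \alpha_{\rm CBS}(0)=\alpha_L=\frac{H(\mu)^2-1}{2\mu}. \tag{23}
$$

Off this line, $f_{\rm CUS}=-(g/\mu)\,q_y\tan\theta_B\,z^2+O(z^3)$ is nonzero, so $\alpha_{\rm CUS}>0$. The umklapp feature consists of *two lobes separated by a nodal line*.

The disagreement with Ref. 4 does not come from the diffusion approximation, because $f_{\rm CUS}$ vanishes before any propagator is applied. Its origin can be located. The product $f_{\rm CBS}(z)f^*_{\rm CBS}(z')$ has four terms. The two diagonal terms form the CBS integrand (S17). The two cross terms form the CUS integrand (S16), although they belong to the backscattering direction. They appear in the umklapp direction because the two exponentials in the Green function (S15) are interchanged: as the modulation is switched off, that function tends to $e^{-i(\mathbf k'-\boldsymbol\sigma)\mathbf r}$ instead of $e^{-i\mathbf k'\mathbf r}$.

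Reciprocity provides an independent check. At exact backscattering a path and its reverse have equal amplitudes, so $\alpha_{\rm CBS}(0)$ must equal $\alpha_L$. Equation (23) satisfies this condition, whereas a cone of half the usual height does not.

For $L_B\to\infty$, Eq. (22) vanishes. Equation (21) becomes $\mathcal C(x,x)+\mathcal S(x,x)$ with $x=q_y\tan\theta_B$, which is the known exact cone [9].

For $L_B\to0$ at fixed $\phi$ and $\mathbf q$, we have $\phi'\to\phi$ and $\Omega_-\to x\cos\phi$. Therefore

$$
\alpha_{\rm CUS}\to\sin^2\!\phi\;\mathcal S(x\cos\phi,\,x\cos\phi). \tag{24}
$$

This is identically zero at exact resonance, $\phi=\pi/2$, where SRV predict the strongest peak. In this limit the lobes survive only at finite detuning, $\Delta\sim g$.

### B. Heights and cusps of the CUS peaks

#### 1. Selection rule and cusp

We return to the general crystal. Since $W>0$, the Schwarz inequality gives $|f|^2\le f_af_b$. Hence

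$$
2|f(z)f(z')|\le f_a(z)f_b(z')+f_b(z)f_a(z').
$$

Together with $0<\Gamma_q\le\Gamma_0$, this yields

$$
0\le\alpha_C(\mathbf q)\le\alpha_L. \tag{25}
$$

No enhancement factor can exceed two.

Denote the function $f$ at $\mathbf q=0$ by $F_{ba}(z)$. These functions form a positive semidefinite matrix $F(z)$ on the incoming beams. At $\mathbf q=0$, Eq. (9) gives $d(v^\dagger Ju)/dz=-v^\dagger Wu$, so

$$
\int_0^\infty F(z)\,dz=1-\rho^\dagger\rho, \tag{26}
$$

where $\rho$ is the matrix of Bragg reflection amplitudes. In the *Laue geometry* all beams are incoming and $\rho$ is absent. Every umklapp source then has zero integral.

A CUS peak vanishes at its center if and only if $F_{ba}\equiv0$. In the Laue geometry $F=U^\dagger WU$, with $U=e^{-(iK+W/2)z}$. If $W$ is a multiple of the unit matrix, then $F$ is diagonal and all CUS peaks vanish at their centers. This applies to any uniformly disordered crystal that is invariant along $z$, for any number of beams.

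For two Laue beams the criterion is complete: *the central CUS intensity is zero if and only if $w_{21}=0$ and either $\varepsilon_{21}=0$ or $\mu_1=\mu_2$.* Indeed, $F_{21}(0)=W_{21}$, and when this vanishes, $dF_{21}/dz$ at $z=0$ equals $iK_{21}(W_{11}-W_{22})$. This proves necessity. Conversely, each of the stated alternatives makes $F$ diagonal.

The source $f$ is analytic in $\mathbf q$. Equation (5) therefore gives

$$
\frac{\alpha_C(\mathbf q)+\alpha_C(-\mathbf q)}2=\alpha_C(0)-s_{ba}|q|+O(q^2),\qquad s_{ba}=3|T_{ba}|^2, \tag{27}
$$

where $T=\int_0^\infty m(z)F(z)\,dz$.

The matrix $T$ can be measured independently. In a slab of thickness $L\gg1$, light first scattered at depth $z$ is transmitted with probability $m(z)/(L+2z_0)$, where $z_0\approx0.71$ [10]. A coherent superposition of beams with flux amplitudes $x_a$ thus has diffuse transmission $x^\dagger Tx/(L+2z_0)$. The cusp of a CUS peak is fixed by the interference fringe in the total transmission of the two corresponding beams.

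#### 2. Upper limits

Consider the Laue geometry, and let $\kappa_-\le\kappa_+$ be the extreme eigenvalues of $W$. Put $Q=U^\dagger U$, so that $F=-dQ/dz$ and $Q(0)=1$. Since $\kappa_-Q\le F\le\kappa_+Q$,

$$
e^{-\kappa_+z}\le Q(z)\le e^{-\kappa_-z}, \tag{28}
$$

whatever the matrix $K$ may be.

We also use the Bhatia–Davis inequality [13]. If $x_1\le X\le x_2$, the diagonal element of $(x_2-X)(X-x_1)\ge0$ gives

$$
\sum_{b\ne a}|X_{ba}|^2\le(x_2-X_{aa})(X_{aa}-x_1)\le\tfrac14(x_2-x_1)^2. \tag{29}
$$

*Cusps.* Integration by parts gives $T=m(0)+\int_0^\infty(dm/dz)\,Q\,dz$. Since $m$ is increasing, Eq. (28) implies

$$
h_+\le\sqrt3\,T\le h_-,\qquad h_\pm=H(1/\kappa_\pm).
$$

Equation (29) then yields

$$
\boxed{\;\sum_{b\ne a}s_{ba}\le\tfrac14(h_--h_+)^2.\;} \tag{30}
$$

The $2\times2$ block of $\sqrt3\,T$ on the beams $a,b$ has eigenvalues $t_1,t_2$ in the same interval. Its diagonal elements have product at most $(t_1+t_2)^2/4$, so

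$$
1-\frac{|T_{ba}|^2}{T_{aa}T_{bb}}\ge\frac{4t_1t_2}{(t_1+t_2)^2}.
$$

The CUS cusp, relative to the CBS cusps of the two beams, therefore obeys

$$
\boxed{\;\frac{s_{ba}}{\sqrt{s_{aa}s_{bb}}}\le\left(\frac{h_--h_+}{h_-+h_+}\right)^2.\;} \tag{31}
$$

For uniform disorder the eigenvalues of $W$ are $1/\mu_n$. Then $1<h_\pm\le H(1)\approx2.908$ [8], and the ratio (31) is below $0.24$ for every lattice and every Laue orientation.

*Heights.* For $b\ne a$ we have $Q_{ba}(0)=0$, so Eq. (6) applies to $F_{ba}$. Equations (28) and (29) control its first term:

$$
\sum_{b\ne a}\int_0^\infty|Q_{ba}|^2dz\le\frac14\int_0^\infty\left(e^{-\kappa_-z}-e^{-\kappa_+z}\right)^2dz=\frac{(\kappa_+-\kappa_-)^2}{8\kappa_+\kappa_-(\kappa_++\kappa_-)}.
$$

For the second term, introduce $X=F-\kappa_-Q=U^\dagger(W-\kappa_-)U$, which satisfies $0\le X\le\kappa_+-\kappa_-$. Because $\mathrm{Re}\int Q_{ba}^*F_{ba}\,dz=\frac12|Q_{ba}(0)|^2=0$, we have $\int|F_{ba}|^2dz\le\int|X_{ba}|^2dz$. Equations (29) and (28) now give

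$$
\sum_{b\ne a}\int_0^\infty|X_{ba}|^2dz\le(\kappa_+-\kappa_-)\int_0^\infty X_{aa}\,dz\le(\kappa_+-\kappa_-)\left(1-\frac{\kappa_-}{\kappa_+}\right).
$$

The total height of all umklapp peaks is thus limited by

$$
\boxed{\;\sum_{b\ne a}\alpha_C^{ba}(0)\le\frac{(\kappa_+-\kappa_-)^2}{\kappa_+}\left[\frac{3}{8\kappa_-(\kappa_++\kappa_-)}+\frac45\right].\;} \tag{32}
$$

The right-hand sides of Eqs. (30)–(32) do not depend on the Bragg couplings, the detunings, or the number of beams.

#### 3. Crystals that reach the limits

Take the symmetric two-beam geometry at exact resonance, and modulate the density of scatterers:

$$
w=\frac{1-\eta^2}{1-2\eta\cos\sigma y+\eta^2},\qquad 0<\eta<1.
$$

The first harmonic of $w$ is $\eta$, so $W=(1+\eta\tau_x)/\mu$ and $\kappa_\pm=(1\pm\eta)/\mu$. The standing wave whose nodes lie on the scatterers penetrates deeper, which is the Borrmann effect [12].

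Since $K=-g\tau_x$ commutes with $W$, we have $F=We^{-Wz}$ and $\sqrt3\,T=h_0(W)$. Hence

$$
\sqrt3\,|T_{21}|=\tfrac12(h_--h_+),\qquad \sqrt3\,T_{11}=\sqrt3\,T_{22}=\tfrac12(h_-+h_+).
$$

*Both (30) and (31) are equalities.* Every pair $\kappa_+>\kappa_->0$ with $\kappa_++\kappa_->2$ is realized by a choice of $\eta$ and $\mu$.

With $D_{ij}=\kappa_i\kappa_j\Phi_0(\kappa_i,\kappa_j)$, the heights are

$$
\begin{aligned}
\alpha_{\rm CUS}(0)&=\tfrac14\left(D_{++}+D_{--}-2D_{+-}\right),\\
\alpha_{\rm CBS}(0)=\alpha_L&=\tfrac14\left(D_{++}+D_{--}+2D_{+-}\right).
\end{aligned} \tag{33}
$$

They do not depend on $L_B$ at all.

Now let $\kappa_-\to0$, after the limit $kl\to\infty$. Then $D_{--}=3/(2\kappa_-)+O(1)$, while $D_{+-}$ and $D_{++}$ stay finite. Therefore

$$
\alpha_{\rm CUS}(0)=\frac3{8\kappa_-}+O(1),\qquad \alpha_L=\frac3{8\kappa_-}+O(1). \tag{34}
$$

This matches the leading term of the bound (32). Single scattering remains bounded, $\alpha_S\le2/\mu$, because $|\psi'|^2\le2/\mu$ and $\int f_a\,dz=1$. The enhancement factor in the umklapp direction thus tends to two, *with single scattering included*.

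Strong twin peaks are also possible with uniform disorder, if one beam is Bragg reflected. Take a triangular lattice in the $yz$ plane whose lowest harmonics all equal a real number $\varepsilon_1$. Let the three beams lie at the corners of the Brillouin zone, along $(0,\pm\sqrt3/2,1/2)$ and $(0,0,-1)$. Then $W=\mathrm{diag}(2,2,1)$. Put $g=k\varepsilon_1/2$ and $d=(k_n^2-k^2)/2k$.

The antisymmetric combination of the two incoming beams decouples and has the source $f_-=2e^{-2z}$. The symmetric combination $u_+$ obeys

$$
i\frac{du_+}{dz}=(2d-2g-i)u_+-2gu_3,\qquad -i\frac{du_3}{dz}=\left(d-\frac i2\right)u_3-2gu_+.
$$

At the center of the stop band, $d=2g/3$, the decaying solution is proportional to $e^{(id-\kappa/2)z}$, where $\kappa>2$ solves $(\kappa-2)(\kappa+1)=16g^2$. Its reflectivity is $(\kappa-2)/(\kappa+1)$, so

$$
f_+=\frac{3\kappa}{\kappa+1}\,e^{-\kappa z},\qquad F_{11}=\frac{f_++f_-}2,\qquad F_{21}=\frac{f_+-f_-}2. \tag{35}
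$$

For $g\to\infty$ the contribution of $f_+$ vanishes. The CBS height, the CUS height, and $\alpha_L$ all tend to $[H(1/2)^2-1]/4$, which is one quarter of the ordinary cone height. The limit (25) is again reached.

## IV. Conclusions

We have obtained the CBS and CUS line shapes of a weakly modulated crystal at leading order in $1/kl$, with transport treated exactly. A peak at the umklapp direction measures the loss of orthogonality between diffraction channels. It can arise from scatterers that follow the lattice, from unequal inclinations of the beams, or from Bragg reflection. In the Laue geometry its strength is limited by Eqs. (30)–(32).

Polarization supplies one more mechanism. Consider the symmetric model of Sec. III A with dipole scatterers, at $\mathbf q=0$. The source becomes a tensor, namely the cell average of $E_iE_j'^*$. Each step acts on it as $X\to\frac32\Pi X\Pi$, where $\Pi=1-\mathbf n\mathbf n$ and $\mathbf n$ is the direction of the step. The albedo acquires an overall factor $3/2$. For a symmetric source tensor the crossed and ladder kernels coincide [11].

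For light polarized along $x$, the source is $\hat{\mathbf x}\hat{\mathbf x}\,f_{\rm CUS}$, which vanishes. The central zero persists.

For polarization in the plane of incidence, the unit polarization vectors are $\mathbf e_{1,2}=(0,\cos\theta_B,\mp\sin\theta_B)$, and $g$ is replaced by $g_p=g\cos2\theta_B$. The source is

$$
i\mu^{-1}e^{-z/\mu}\,CS\,(\mathbf e_2\mathbf e_2-\mathbf e_1\mathbf e_1)=i\mu^{-1}e^{-z/\mu}\,CS\,\sin2\theta_B\;Y,\qquad Y=\hat{\mathbf y}\hat{\mathbf z}+\hat{\mathbf z}\hat{\mathbf y}.
$$

The azimuthal average of $\Pi Y\Pi$ is $\frac12(1-n_z^2)(1+2n_z^2)\,Y$. This component therefore propagates by itself, with Eq. (1) replaced by

$$
\lambda^{(1)}(p)=\frac34\int_0^1\frac{(1-t^2)(1+2t^2)}{1+p^2t^2}\,dt. \tag{36}
$$

This is one of the known kernels of Rayleigh scattering [8]. Let $\mathcal S^{(1)}$ be defined by Eqs. (3), (4), and (20) with $\lambda\to\lambda^{(1)}$ and $q=0$. At exact resonance $CS=\frac12\sin2g_pz$, and $\mathrm{Tr}\,Y^2=2$, so

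$$
\alpha^{(p)}_{\rm CUS}(0)=\frac34\sin^22\theta_B\;\mathcal S^{(1)}(2g_p,2g_p). \tag{37}
$$

This is positive whenever $g_p\ne0$, and it vanishes both for $L_B\to0$ and for $L_B\to\infty$. Since $\lambda^{(1)}(0)=7/10<1$, only short paths contribute. Rotating the polarizer and analyzer together thus switches the central umklapp signal on and off.

Strong dielectric contrast, index mismatch, and extended scatterers all change the kernel between collisions and lie outside the present treatment. The bounds (30)–(32) have been derived for scalar waves only.

## Appendix

**Wiener–Hopf solution.** For $q\ne0$, the function (4) is analytic, bounded, and bounded away from zero in $\mathrm{Re}\,\nu>0$. It satisfies

$$
h_q(ip)\,h_q(-ip)=\left[1-\lambda\left(\sqrt{p^2+q^2}\right)\right]^{-1}.
$$

Let $V$ be the causal convolution with Laplace transform $h_q$. The factorization gives $1+\Gamma_q=(1-P_q)^{-1}=VV^{\rm T}$ on the half-line. Since $V^{\rm T}e^{-\nu z}=h_q(\nu)e^{-\nu z}$, Eq. (3) follows.

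Explicitly,

$$
P_q(z-z')=\frac12\int_1^\infty\frac{e^{-|z-z'|\sqrt{t^2+q^2}}}{\sqrt{t^2+q^2}}\,dt.
$$

This kernel is positive and increases as $|q|$ decreases. Hence $0<\Gamma_q\le\Gamma_0$, and Eq. (3) extends to $q=0$ by monotone convergence. Strict positivity of $\langle f,f\rangle_q$ follows from $\lambda>0$.

**Small $q$.** Write $1-\lambda(p)=r(p^2)\,p^2/(1+p^2)$. The function $r$ is smooth and positive, with $r(0)=1/3$ and $r(\infty)=1$. The rational factor can be integrated in Eq. (4), giving

$$
h_q(\nu)=\frac{\nu+\sqrt{1+q^2}}{\nu+|q|}\,\exp\left\{-\frac\nu\pi\int_0^\infty\frac{\ln r(p^2+q^2)}{p^2+\nu^2}\,dp\right\}.
$$

Thus $h_q(\nu)=h_0(\nu)\left[1-|q|/\nu+O(q^2)\right]$, which proves Eq. (5).

Expanding $-\ln(1-\lambda)=\sum_n\lambda^n/n$, as in Spitzer's identity [14], shows that $\ln h_0$ is the Laplace transform of a positive function. The same is then true of $h_0-1$. Therefore $m(z)$ increases from $m(0)=1/\sqrt3$.

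**Inequality (6).** For a positive operator $A$,

$$
(f,A^{-1}f)=\sup_\varphi\left[2\,\mathrm{Re}(\varphi,f)-(\varphi,A\varphi)\right].
$$

Take $A=1-P_q$. Allowing $\varphi$ to extend over the whole line can only increase the supremum, so the half-space form is bounded by the infinite-medium form.

Jensen's inequality with the weight $3t^2$ gives

$$
1-\lambda(p)=\frac{p^2}3\int_0^1\frac{3t^2\,dt}{1+p^2t^2}\ge\frac{p^2/3}{1+3p^2/5}.
$$

Consequently $\lambda/(1-\lambda)\le3/p^2+4/5$. Since $Q(0)=0$, the relation $f=-dQ/dz$ remains valid when both functions are extended by zero to $z<0$. Parseval's identity and the limit $q\to0$ give Eq. (6).

**Decaying solution.** Write Eq. (9) as $du/dz=-Gu$, with $G=J(iK+W/2)$. Then $JG+G^\dagger J=W>0$. By the inertia theorem [15], $G$ has no imaginary eigenvalues, and the number of its eigenvalues with positive real part equals the number of positive eigenvalues of $J$. There are thus as many decaying modes as incoming beams.

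A nonzero decaying solution satisfies $u^\dagger(0)Ju(0)=\int_0^\infty u^\dagger Wu\,dz>0$, so its incoming amplitudes cannot all vanish. These amplitudes therefore determine a unique decaying solution.

The decaying and growing parts of the spectrum are separated, so this solution is analytic in $\mathbf q$. At a degeneracy, the sum over modes is replaced by a contour integral in $\mathrm{Re}\,\nu>0$, and Eqs. (14) and (27) remain valid.

## References

1. Y. Kuga and A. Ishimaru, J. Opt. Soc. Am. A **1**, 831 (1984); M. P. van Albada and A. Lagendijk, Phys. Rev. Lett. **55**, 2692 (1985); P. E. Wolf and G. Maret, *ibid.* **55**, 2696 (1985).
2. E. Akkermans, P. E. Wolf, and R. Maynard, Phys. Rev. Lett. **56**, 1471 (1986).
3. E. E. Gorodnichev, S. L. Dudarev, D. B. Rogozkin, and M. I. Ryazanov, Sov. Phys. JETP **69**, 1017 (1989).
4. A. Yu. Sivachenko, M. E. Raikh, and Z. V. Vardeny, Phys. Rev. B **63**, 245103 (2001); arXiv:cond-mat/0012149.
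5. A. F. Koenderink *et al.*, Phys. Lett. A **268**, 104 (2000); J. Huang *et al.*, arXiv:cond-mat/0006175; O. L. Muskens, A. F. Koenderink, and W. L. Vos, arXiv:1010.5008.
6. R. A. Sepkhanov, A. Ossipov, and C. W. J. Beenakker, arXiv:0810.0124.
7. M. V. Erementchouk, L. I. Deych, H. Noh, H. Cao, and A. A. Lisyansky, J. Phys.: Condens. Matter **21**, 175401 (2009).
8. S. Chandrasekhar, *Radiative Transfer* (Dover, New York, 1960).
9. E. E. Gorodnichev, S. L. Dudarev, and D. B. Rogozkin, Phys. Lett. A **144**, 48 (1990).
10. Th. M. Nieuwenhuizen and J. M. Luck, Phys. Rev. E **48**, 569 (1993).
11. E. Amic, J. M. Luck, and Th. M. Nieuwenhuizen, J. Phys. I (France) **7**, 445 (1997); arXiv:cond-mat/9611175.
12. B. W. Batterman and H. Cole, Rev. Mod. Phys. **36**, 681 (1964).
13. R. Bhatia and C. Davis, Am. Math. Monthly **107**, 353 (2000).
14. F. Spitzer, Trans. Am. Math. Soc. **82**, 323 (1956).
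15. A. Ostrowski and H. Schneider, J. Math. Anal. Appl. **4**, 72 (1962).
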